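\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Bd}{\mathcal B}
\newcommand{\red}{\mathrm{red}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[2]{\langle #1\mid #2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Weak containment and amenability]{A direct proof that weak containment implies amenability for actions of exact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Buss, Echterhoff and Willett that an action of an exact locally compact group on a locally compact space is amenable precisely when its maximal and reduced crossed products coincide. The proof combines the definition of exactness with one Hahn--Banach separation, and it yields topological amenability directly. It does not use amenability at infinity, extensions of completely positive maps, or the standard form. Once the standard form is allowed, the same argument gives the noncommutative version of the theorem.
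\end{abstract}

\maketitle

\section{Introduction}

Hulanicki's theorem says that a locally compact group is amenable if and only if its maximal and reduced $C^*$-algebras agree. The analogue for actions of exact groups on spaces was found by Matsumura \cite{Mat} for discrete groups and compact spaces, and by Buss, Echterhoff and Willett \cite{BEW} in general. The purpose of this paper is to prove the general result from first principles.

\subsection{The weak containment problem}

An action $\alpha$ of $G$ on a $C^*$-algebra $A$ has the \emph{weak containment property} if the canonical map $A\rtimes_{\max}G\to A\rtimes_\red G$ is injective. The notions of amenability that appear below are recalled in Section \ref{sec:conv}. We make no countability assumptions.

\begin{theorem}[{\cite[Theorems 1.9 and 5.15]{BEW}}]\label{thm:main}
Let a locally compact group $G$ act on a locally compact space $X$, and let $\alpha$ be the induced action on $C_0(X)$. Consider the statements:
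\begin{enumerate}
\item $G\curvearrowright X$ is topologically amenable;
\item $\alpha$ is strongly amenable;
\item $\alpha$ is amenable;
\item $\alpha$ is commutant amenable;
\item $\alpha$ has the weak containment property.
\end{enumerate}
Then $(1)\Leftrightarrow(2)\Leftrightarrow(3)\Leftrightarrow(4)\Rightarrow(5)$. For exact $G$, also $(5)\Rightarrow(1)$.
\end{theorem}

The method also proves the noncommutative companion of this result.

\begin{theorem}[{\cite[Theorem 1.10]{BEW}}]\label{thm:nc}
For an exact locally compact group $G$ and a $G$-$C^*$-algebra $A$, the following are equivalent:
\begin{enumerate}
\item $A$ is amenable;
\item $A\otimes_{\max}B$ has the weak containment property for every $G$-$C^*$-algebra $B$;
\item $A\otimes_{\max}A^\op$ has the weak containment property.
\end{enumerate}
\end{theorem}

\subsection{The method and earlier work}

The proof of $(5)\Rightarrow(1)$ in \cite{BEW} has three stages. Arveson's extension theorem and the Haagerup standard form give an equivariant unital completely positive map from $C_{ub}(G)$ to the enveloping $G$-von Neumann algebra of $C_0(X)$. Next, the theorem of Brodzki, Cave and Li \cite{BCL}, extended by Ozawa and Suzuki \cite{OS}, says that exact groups are amenable at infinity. This supplies positive type functions with values in $C_{ub}(G)$, and so gives (3). Finally, a theorem of Bearden and Crann \cite{BC} leads from (3) to (1). The other proofs that we know of, Matsumura's included, also pass through amenability at infinity.

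We use none of these tools for Theorem \ref{thm:main}. The idea is easiest to see for $G$ countable and discrete and $X$ compact. If the action is not topologically amenable, then some compactly supported measure $\nu=(\nu_g)_{g\in G}$ on $G\times X$ separates the constant function $1$ from the compactly supported positive type functions. Choose a finite quasi-invariant measure $\mu$ with $|\nu_g|\le\min(\mu,g\mu)$ for all $g$, and put
\[
T(g)=\frac{d\nu_g}{d\sqrt{\mu\cdot g\mu}}\in L^\infty(X,\mu).
\]
Separation says that the real part of $T$ is positive in $L^\infty(X,\mu)\rtimes_\red G$, but not in the Koopman representation on $L^2(X,\mu)$. This would contradict weak containment if $T$ had continuous coefficients. Exactness, applied to a single quotient map, shows that bounded measurable coefficients are just as good.

The ingredients have precedents. The last step is, for discrete groups, the first lemma of \cite[Section 3]{Mat}. Lemma \ref{lem:exact} adapts its proof to locally compact groups, and Fu \cite{Fu} uses exactness in a similar way for ultrapowers. When $X$ is a point, the separation argument is Godement's criterion for amenability (see \cite{Val}). Averaging over $G$ to compare a measure with a continuous or quasi-invariant one appears in \cite{OS} and \cite{Kra}. The step that we have not found in the literature is Proposition \ref{prop:key}, which turns the separating measure into an operator to which Matsumura's lemma applies.

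\subsection{Outline of the paper}

Section \ref{sec:temp} passes from $C^*$-algebras to their weak closures, and Section \ref{sec:pos} contains the positivity argument. We prove Theorem \ref{thm:main} in Section \ref{sec:comm} and Theorem \ref{thm:nc} in Section \ref{sec:nc}. Section \ref{sec:q} records a question.

\subsection{Conventions and notation}\label{sec:conv}

Integrals over $G$ use left Haar measure, and operator-valued integrals are weak. Inner products are linear in the second variable, and covariant representations are nondegenerate. The group $G$ is \emph{exact} if $-\rtimes_\red G$ preserves short exact sequences.

A \emph{bump function} is a function $\phi\in C_c(G)_+$ such that $\phi(s)\,ds$ is a probability measure invariant under inversion. For a unitary representation $u$, the operator $u(\phi)=\int\phi(s)u_s\,ds$ is self-adjoint, and it tends strongly to $1$ as $\supp\phi$ shrinks to $e$. If $u$ normalizes a von Neumann algebra $N$, then $N_c$ denotes the $C^*$-algebra of elements of $N$ with norm-continuous orbit under $\Ad u$. The elements $\phi*y=\int\phi(s)u_syu_s^*\,ds$, with $y\in N$, are norm dense in $N_c$ and weakly dense in $N$.

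A function $\theta$ from $G$ to an algebra with an action $\alpha$ is of \emph{positive type} if all finite matrices $(\alpha_s(\theta(s^{-1}t)))_{s,t}$ are positive. In that case $\|\theta(g)\|\le\|\theta(e)\|$. Call a net $(\theta_i)$ \emph{admissible} if each $\theta_i$ is norm-continuous, compactly supported and of positive type, with $\|\theta_i(e)\|\le1$. Let $A_\alpha''$ be the weak closure of $A$ in $(A\rtimes_{\max}G)^{**}$. Following \cite{BEW}, the action $\alpha$ on $A$ is
\begin{itemize}
\item \emph{strongly amenable} if an admissible net with values in the centre of the multiplier algebra of $A$ tends strictly to $1$;
\item \emph{amenable} if an admissible net with values in $Z(A_\alpha'')$ tends ultraweakly to $1$;
\item \emph{commutant amenable} if every covariant representation $(\pi,u)$ is so, meaning that an admissible net with values in $(\pi(A)',\Ad u)$ tends ultraweakly to $1$.
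\end{itemize}
In each case the convergence is required to be uniform on compact subsets of $G$.

Each condition implies the next. Indeed, the multiplier algebra sits inside $A_\alpha''$. Also, the normal extension of $\pi\rtimes u$ restricts to an equivariant surjection $A_\alpha''\to\pi(A)''$, which maps the centre into $Z(\pi(A)'')\subseteq\pi(A)'$.

On $C_0(X)$ we put $\alpha_g(a)(x)=a(g^{-1}x)$, and we view $h\in C_c(G\times X)$ as a function $g\mapsto h(g)\in C_0(X)$. An action $G\curvearrowright X$ is \emph{topologically amenable} if some net of positive type functions in $C_c(G\times X)$ tends to $1$ uniformly on compact sets. This is one of the standard equivalent definitions; see \cite[Proposition 2.5]{AD02}.

\section{Tempered von Neumann algebras}\label{sec:temp}

In this section we show that commutant amenability, and also weak containment for an exact group, control crossed products with coefficients in $\pi(A)''$.

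Let $u$ be a unitary representation of $G$ on $H$, and put $U_g=\lambda_g\otimes u_g$ on $L^2(G,H)$. For a bounded, weakly continuous, compactly supported function $T\colon G\to\Bd(H)$, set
\[
I(T)=\int T(g)u_g\,dg,\qquad \Lambda(T)=\int(1\otimes T(g))U_g\,dg.
\]
If $(\pi,u)$ is a covariant representation of $A$ and $f\in C_c(G,A)$, then $I(\pi\circ f)=(\pi\rtimes u)(f)$. By Fell's absorption principle, $\|\Lambda(\pi\circ f)\|\le\|f\|_\red$, with equality if $\pi$ is faithful.

\begin{definition}
A covariant representation $(\pi,u)$ is \emph{tempered} if $\pi\rtimes u$ factors through $A\rtimes_\red G$. A von Neumann algebra $N\subseteq\Bd(H)$ normalized by $u$ is \emph{tempered} if the inclusion of $N_c$, together with $u$, is a tempered representation.
\end{definition}

Thus weak containment means that all covariant representations are tempered. The first lemma is standard; compare \cite[Propositions 2.5 and 4.8]{AD87} and \cite[Lemma 5.9]{BEW}.

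\begin{lemma}\label{lem:easy}
If $(\pi,u)$ is commutant amenable, then $(\pi,u)$ and $\pi(A)''$ are tempered.
\end{lemma}

\begin{proof}
The algebras $\pi(A)$ and $(\pi(A)'')_c$ have the same commutant, so it suffices to treat $(\pi,u)$. Let $\theta\colon G\to\pi(A)'$ be a member of the admissible net. By Schur's test, the kernel $k(s,t)=u_s\theta(s^{-1}t)u_s^*$ defines a bounded operator $R$ on $L^2(G,H)$. This operator is positive, and it commutes with $1\otimes\pi(A)$ and with every $U_g$. Hence, for $f\in C_c(G,A)$,
\[
|\ip{\zeta'}{R\Lambda(\pi\circ f)\zeta}|\le\|f\|_\red\,\ip{\zeta'}{R\zeta'}^{1/2}\ip{\zeta}{R\zeta}^{1/2}.
\]
Take $\zeta=\phi\otimes v$ and $\zeta'=\phi\otimes v'$, with $v,v'$ unit vectors and $\phi$ a bump function. The inner product on the left is
\[
\iiint\phi(s)\phi(t)\ip{v'}{k(s,gt)\pi(f(g))u_gv}\,ds\,dt\,dg.
\]
As $\supp\phi$ shrinks, $\ip{\zeta}{R\zeta}$ tends to $\ip{v}{\theta(e)v}\le1$, and likewise for $\zeta'$. We obtain
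\[
\Big|\int\ip{v'}{\theta(g)\pi(f(g))u_gv}\,dg\Big|\le\|f\|_\red.
\]
The vectors $\pi(f(g))u_gv$ form a compact set, so we may let $\theta$ run through the net. This gives $\|(\pi\rtimes u)(f)\|\le\|f\|_\red$.
\end{proof}

The next lemma is where exactness enters.

\begin{lemma}[cf.\ \cite{Mat}]\label{lem:exact}
If $G$ is exact and $(\pi,u)$ is tempered, then $N=\pi(A)''$ is tempered.
\end{lemma}

\begin{proof}
We index nets by the directed set of strong$^*$ neighbourhoods of $0$ in $\Bd(H)$. Let $B$ be the $G$-$C^*$-algebra of bounded nets $(a_i)$ in $A$ such that $g\mapsto(\alpha_g(a_i))_i$ is continuous in the supremum norm and $\pi(a_i)$ converges strong$^*$. Taking the limit defines an equivariant $*$-homomorphism $q\colon B\to N_c$.

Given $y\in N$, Kaplansky's density theorem provides a bounded net $(a_i)$ with $\pi(a_i)\to y$ strong$^*$. Bounded strong convergence is uniform on compact sets of vectors. So for a bump function $\phi$, the net $(\int\phi(s)\alpha_s(a_i)\,ds)_i$ lies in $B$ and is sent by $q$ to $\phi*y$. Thus $q$ has dense range, and is therefore surjective.

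Let $F\in C_c(G,B)$ have coordinates $F_i\in C_c(G,A)$. Since $F(G)$ is compact, $\pi(F_i(g))u_gv\to q(F(g))u_gv$ uniformly in $g$, for each $v\in H$. Hence
\[
\|(q\rtimes u)(F)\|\le\sup_i\|(\pi\rtimes u)(F_i)\|\le\sup_i\|F_i\|_\red\le\|F\|_\red,
\]
where the last step holds because the coordinate maps $B\to A$ are equivariant $*$-homomorphisms. So $q\rtimes u$ is a representation of $B\rtimes_\red G$, and it vanishes on $(\ker q)\rtimes_\red G$. By exactness it descends to $N_c\rtimes_\red G$.
\end{proof}

We will use temperedness in the following form.

\begin{lemma}\label{lem:pos}
Let $N$ be tempered, and let $T\colon G\to N$ be bounded, weakly continuous and compactly supported. If $\re\Lambda(T)\ge0$, then $\re I(T)\ge0$.
\end{lemma}

\begin{proof}
For a bump function $\phi$, put
\[
T_\phi(r)=\iint\phi(s)\phi(g^{-1}s^{-1}r)\,u_sT(g)u_s^*\,ds\,dg.
\]
Conjugating by $u_k$ replaces the scalar kernel by $\phi(k^{-1}s)\phi(g^{-1}s^{-1}kr)$. So $u_kT_\phi(r)u_k^*$ is norm-continuous in $(k,r)$, and $T_\phi\in C_c(G,N_c)$. The substitution $r=sgt$ gives
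\[
\Lambda(T_\phi)=U(\phi)\Lambda(T)U(\phi),\qquad I(T_\phi)=u(\phi)I(T)u(\phi).
\]
Since $\Lambda$ is faithful on $N_c\rtimes_\red G$, the first formula shows that $\re T_\phi$ is positive there. As $N$ is tempered, $\re I(T_\phi)\ge0$. Now let $\supp\phi$ shrink to $e$.
\end{proof}

\section{Measures that are positive on positive type functions}\label{sec:pos}

This section contains the main step, which needs no assumption on $G$. Let $X$ be a locally compact $G$-space. For $\xi\in C_c(G\times X)$, write $(g\cdot\xi)(s,x)=\xi(g^{-1}s,g^{-1}x)$ and
\[
\theta_\xi(g,x)=\int\overline{\xi(s,x)}\,(g\cdot\xi)(s,x)\,ds.
\]
The finite sums of such functions form a convex cone $P\subseteq C_c(G\times X)$ of positive type functions.

Fix a compactly supported complex Radon measure $\nu$ on $G\times X$ such that
\begin{equation}\label{eq:P}
\re\nu(\theta)\ge0\quad\text{for all }\theta\in P.
\end{equation}
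Our goal is a criterion for $\re\nu(1)\ge0$. Let $m$ be the image of $|\nu|$ on $X$. For $w\in L^1(G)_+$, define a measure on $X$ by $(w*m)(a)=\iint w(s)a(sx)\,ds\,dm(x)$.

We first smooth $\nu$. Fix a bump function $\phi$, and for $r\in G$ define a measure $\nu_r$ on $X$ by
\[
\nu_r(a)=\iint\phi(s)\phi(g^{-1}s^{-1}r)\,a(sx)\,ds\,d\nu(g,x).
\]
The map $r\mapsto\nu_r$ is norm-continuous and vanishes outside a compact set $K\ni e$. All the $\nu_r$ are supported in one compact subset of $X$, and
\begin{equation}\label{eq:dom}
|\nu_r|\le\|\phi\|_\infty\,\phi*m.
\end{equation}

\begin{lemma}\label{lem:smooth}
The functional $\nu'(h)=\int\nu_r(h(r))\,dr$ on $C(G\times X)$ satisfies \eqref{eq:P}, and $\nu'(1)=\nu(1)$.
\end{lemma}

\begin{proof}
Substituting $r=sgt$ gives $\nu'(h)=\nu(h')$, where
\[
h'(g,x)=\iint\phi(s)\phi(t)h(sgt,sx)\,ds\,dt.
\]
Clearly $1'=1$. Moreover,
\[
\theta_\xi(sgt,sx)=\int\overline{(s^{-1}\cdot\xi)(y,x)}\,(gt\cdot\xi)(y,x)\,dy.
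\]
As $\phi(s)\,ds$ is invariant under inversion, it follows that $(\theta_\xi)'=\theta_\eta$ for $\eta=\int\phi(t)\,t\cdot\xi\,dt$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $\nu$ satisfy \eqref{eq:P}. Suppose that $C_0(X)$ has a covariant representation $(\rho,u)$ on a Hilbert space $H$ such that:
\begin{enumerate}
\item[(a)] the commutant $N=\rho(C_0(X))'$ is tempered;
\item[(b)] for each $w\in C_c(G)_+$ there is $\Omega\in H$ with $(w*m)(a)\le\ip{\Omega}{\rho(a)\Omega}$ for all $a\in C_0(X)_+$.
\end{enumerate}
Then $\re\nu(1)\ge0$.
\end{proposition}

\begin{proof}
We drop $\rho$ from the notation. Choose $w\in C_c(G)_+$ with $w(s)\ge\|\phi\|_\infty\phi(rs)$ for all $r\in K$ and $s\in G$, and let $\Omega$ be as in (b). By \eqref{eq:dom}, for $a\ge0$ both $|\nu_r|(a)$ and $|\nu_r|(\alpha_r(a))$ are at most $(w*m)(a)$. The Cauchy--Schwarz inequality therefore gives
\[
|\nu_r(\bar a\,\alpha_r(b))|\le\|a\Omega\|\,\|b\Omega\|\qquad(a,b\in C_0(X)).
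\]
Let $p\in N$ be the projection onto the closure of $C_0(X)\Omega$. Then there are unique contractions $S_r=pS_rp$ with
\begin{equation}\label{eq:S}
\ip{a\Omega}{S_rb\Omega}=\nu_r(\bar a\,\alpha_r(b)).
\end{equation}
This formula shows that $r\mapsto S_r$ is weakly continuous and compactly supported, and that $S_rc=\alpha_r(c)S_r$ for $c\in C_0(X)$. Hence $T(r)=S_ru_r^*$ lies in $N$, and
\[
I(T)=\int S_r\,dr,\qquad\Lambda(T)=\int\lambda_r\otimes S_r\,dr.
\]

For $\xi\in C_c(G\times X)$, let $\xi\Omega\in L^2(G,pH)$ be the function $s\mapsto\xi(s)\Omega$. By \eqref{eq:S},
\[
\ip{\xi\Omega}{\Lambda(T)\xi\Omega}=\iint\nu_r\big(\overline{\xi(s)}\,\alpha_r(\xi(r^{-1}s))\big)\,ds\,dr=\nu'(\theta_\xi).
\]
These vectors are dense in $L^2(G,pH)$, and $\Lambda(T)=(1\otimes p)\Lambda(T)(1\otimes p)$. So $\re\Lambda(T)\ge0$ by Lemma \ref{lem:smooth}, and then $\re I(T)\ge0$ by Lemma \ref{lem:pos}. Finally, if $a\in C_c(X)$ equals $1$ on a large enough compact set, then \eqref{eq:S} gives
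\[
\ip{a\Omega}{I(T)a\Omega}=\int\nu_r(1)\,dr=\nu'(1)=\nu(1).\qedhere
\]
\end{proof}

\section{Actions on commutative $C^*$-algebras}\label{sec:comm}

To deduce the main theorem, we apply Proposition \ref{prop:key} to a Koopman representation. We also need a way to normalize a positive type function $\theta\in C_c(G\times X)$. Put
\[
b=\max(1,\theta(e))^{-1/2},\qquad\hat\theta(g)=b\,\theta(g)\,\alpha_g(b).
\]
Then $\hat\theta$ is of positive type and $\hat\theta(e)\le1$. Since $0\le b\le1$, we have the pointwise estimates
\begin{equation}\label{eq:norm}
|\hat\theta(g)-1|\le|\theta(g)-1|+(1-b)+\alpha_g(1-b),\qquad1-b\le|\theta(e)-1|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication $(1)\Rightarrow(2)$ follows from \eqref{eq:norm}. We observed $(2)\Rightarrow(3)\Rightarrow(4)$ in Section \ref{sec:conv}, and $(4)\Rightarrow(5)$ is Lemma \ref{lem:easy}.

Assume now either that (4) holds, or that (5) holds and $G$ is exact. Suppose that (1) fails. Then $1$ is not in the closure of $P$ in $C(G\times X)$, for uniform convergence on compact sets. The Hahn--Banach theorem gives a compactly supported measure $\nu$ satisfying \eqref{eq:P} with $\re\nu(1)<0$.

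We may assume that $G$ is $\sigma$-compact. Indeed, $\nu$ is supported in $G_0\times X$ for some open $\sigma$-compact subgroup $G_0$, and \eqref{eq:P} holds for $G_0$. Exactness passes to closed subgroups \cite[Theorem 4.1]{KW}. Every covariant representation for $G_0$ is a direct summand of the restriction of its induced representation. So (4) passes to $G_0$ by restricting and compressing admissible nets, and (5) passes to $G_0$ because $C_c(G_0,C_0(X))\subseteq C_c(G,C_0(X))$ is isometric for the reduced norms.

Choose a strictly positive continuous $w_0\in L^1(G)$, and put $\mu=w_0*m$. The translate $g\mu$ is $w_0(g^{-1}\,\cdot)*m$, so it is equivalent to $\mu$ and depends norm-continuously on $g$. Thus $H=L^2(X,\mu)$ carries the covariant Koopman representation
\[
\rho(a)v=av,\qquad(u_gv)(x)=\Big(\frac{d(g\mu)}{d\mu}(x)\Big)^{1/2}v(g^{-1}x).
\]
Here $\rho(C_0(X))'=L^\infty(X,\mu)=\rho(C_0(X))''$. This algebra is tempered, by Lemma \ref{lem:easy} under the first assumption and by Lemma \ref{lem:exact} under the second. So condition (a) of Proposition \ref{prop:key} holds. Each $w\in C_c(G)_+$ satisfies $w\le Cw_0$ for some $C$, so (b) holds with $\Omega$ the constant function $\sqrt C$. We conclude that $\re\nu(1)\ge0$, a contradiction.
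\end{proof}

\begin{remark}
Let $G$ be $\sigma$-compact. Measurewise amenability, in Renault's original form \cite[Section II.3]{Ren}, places $1$ in the weak$^*$ closure of $P$ in $L^\infty(G\times X,dg\otimes\mu)$ for every quasi-invariant probability measure $\mu$. For $\mu=w_0*m$, estimate \eqref{eq:dom} shows that $\nu'$ has an integrable density with respect to $dg\otimes\mu$. So Lemma \ref{lem:smooth} alone gives $\re\nu(1)\ge0$. This recovers the fact that measurewise amenable actions are topologically amenable, which is due to \cite{BEW} and \cite{BC} and was extended to groupoids in \cite{Kra}.
\end{remark}

\section{Actions on noncommutative $C^*$-algebras}\label{sec:nc}

In this section we replace the Koopman representation by the standard form, an idea that goes back to Matsumura \cite{Mat}. We need the following facts about it.

\begin{theorem}[Haagerup \cite{Haa}]\label{thm:haa}
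Let $G$ act point-ultraweakly continuously on a von Neumann algebra $M$. Then $M$ has a faithful normal representation on a Hilbert space $H$ in which every normal positive functional is a vector functional. Moreover, $H$ carries an antiunitary involution $J$ with $JMJ=M'$, and a strongly continuous unitary representation $u$ that implements the action and commutes with $J$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:nc}]
Assume (1). A covariant representation $(\pi,u)$ of $A\otimes_{\max}B$ comes from commuting representations $\pi_A$ and $\pi_B$, and $Z(\pi_A(A)'')$ commutes with both. So $(\pi,u)$ is commutant amenable, and (2) follows from Lemma \ref{lem:easy}. The implication $(2)\Rightarrow(3)$ is trivial.

Assume (3). Represent $M=A_\alpha''$ as in Theorem \ref{thm:haa}, and put $Z=Z(M)$. The formula $a\otimes b\mapsto aJb^*J$, together with $u$, is a covariant representation of $A\otimes_{\max}A^\op$ with commutant $M'\cap M=Z$. By Lemma \ref{lem:exact}, $Z'$ is tempered. Write $Z_c=C(X)$. Then the inclusion $\rho\colon C(X)\to\Bd(H)$ satisfies condition (a) of Proposition \ref{prop:key}.

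Equip $C(G\times X)$ with the seminorms
\[
h\mapsto\sup_{g\in L}\omega(|h(g)|),\qquad L\subseteq G\text{ compact},\ \omega\in M_*^+.
\]
A continuous linear functional $\nu$ is dominated by one of them. It is therefore a measure supported in $L\times X$, and for $a\in C(X)_+$,
\[
m(a)=\sup\{|\nu(h)|:|h(g)|\le a\text{ for all }g\}\le\omega(a).
\]
Hence $w*m$ is dominated by the normal positive functional $\int w(s)\,\omega\circ\alpha_{s^{-1}}\,ds$. This is a vector functional, so condition (b) holds. By Proposition \ref{prop:key} and the Hahn--Banach theorem, some net $(\theta_i)$ in $P$ tends to $1$ in all these seminorms.

Normalize this net as in Section \ref{sec:comm}. By \eqref{eq:norm}, the positive contractions $1-b_i$ tend ultraweakly to $0$. They do so uniformly on each norm-compact set $\{\omega\circ\alpha_g:g\in L\}$. Using \eqref{eq:norm} again, the admissible net $\hat\theta_i\colon G\to Z$ tends ultraweakly to $1$, uniformly on compact sets. This is (1).
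\end{proof}

\section{A question}\label{sec:q}

For $\sigma$-compact groups, the proof of Theorem \ref{thm:main} shows that an action is amenable if and only if $L^\infty(X,\mu)$ is tempered in every Koopman representation. The problem of removing exactness, raised in \cite[Chapter 8]{BEW}, thus takes the following form.

\begin{question}
Suppose that an action of a non-exact $\sigma$-compact group on $X$ has the weak containment property. Must $L^\infty(X,\mu)$ be tempered for every finite quasi-invariant Radon measure $\mu$?
\end{question}

For $G$ countable and discrete and $X=\beta G$, Fu, Li and Zhang \cite{FLZ} have shown that weak containment already forces exactness.

\end{document}
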